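# A commutator proof of Malicki's theorem on automorphism groups of metric structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malicki gave a criterion for the automorphism group of a complete homogeneous metric structure to have the small index property, automatic continuity, and uncountable cofinality for non-open subgroups. We give a short, self-contained proof of this theorem under its original hypotheses. One back-and-forth construction produces continuum many commuting pairs of automorphisms whose cross commutators lie in prescribed sets. Together with the pigeonhole principle, this replaces the passage to countable elementary substructures, the construction of ample generics, and three theorems of Kechris and Rosendal.

## 1. Introduction

### The theorem

We use the definitions of [M]. A *complete metric structure* is a separable complete metric space $(X,d)$ with countably many closed relations and continuous functions $X^n\to X$ or $X^n\to\mathbb R$. Its automorphism group $G$ is a closed subgroup of the isometry group of $X$ in the topology of pointwise convergence, so it is Polish. We write $G_{\bar a}$ for the pointwise stabilizer of a finite tuple $\bar a$, and "f.g." for "finitely generated".

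* $X$ is *homogeneous* if every isomorphism between f.g. substructures extends to an element of $G$.
* $X$ has *locally finite automorphisms* if any finitely many partial automorphisms of a f.g. substructure $Y$ extend to automorphisms of a single f.g. substructure containing $Y$.
* F.g. substructures $B,C$ are *independent over* a f.g. substructure $A\subseteq B\cap C$ if any two automorphisms, one of $B$ and one of $C$, that preserve $A$ and agree on $A$ extend jointly to an automorphism of the substructure generated by $B\cup C$.
* $X$ has the *extension property* if for all f.g. $A\subseteq B\cap C$ there is a substructure $C'$, isomorphic to $C$ over $A$, such that $B,C'$ are independent over $A$.

If $X$ is homogeneous, the orbit $G\bar a$ is the set of realizations of the quantifier-free type of $\bar a$. It is defined by countably many open or closed conditions, so it is a Polish space.

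Call $\bar b\in G\bar a$ *good for* $\bar a$ if there is $\delta>0$ such that every $\bar c\in G\bar a$ with $\max_i d(c_i,a_i)<\delta$ has the same quantifier-free type over $\bar a$ as some member of $G_{\bar b}\,\bar a$. (In the words of [M], $G_{\bar b}\,\bar a$ is relatively $\delta$-saturated over $\bar a$.) The tuple $\bar a$ is *ample* if the tuples good for it are comeagre in $G\bar a$. A family of *relevant tuples* is any family such that the stabilizer of every tuple contains the stabilizer of a member of the family.

**Theorem A** (Malicki [M]). *Let $X$ be a complete homogeneous metric structure with locally finite automorphisms and the extension property, and suppose that every relevant tuple is ample. Then $G=\operatorname{Aut}(X)$ has the following properties.*

1. *Every subgroup of index less than $2^{\aleph_0}$ is open.*
2. *Every homomorphism from $G$ to a separable topological group is continuous.*
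3. *$G$ is not the union of a countable increasing chain of non-open subgroups.*

Malicki applies this to the Urysohn space, the measure algebra and Hilbert space. Automatic continuity in these three cases is due, respectively, to Sabok [S], to Ben Yaacov, Berenstein and Melleray [BBM], and to Tsankov [T]. We are concerned with Theorem A itself and do not repeat the verification of its hypotheses in examples.

### Previous proofs

The proof in [M] follows Sabok's method and has four layers.

1. A Löwenheim–Skolem argument gives a countable dense substructure $X_0$ that inherits the hypotheses and is closed under a family of putative counterexamples [S, Corollary 4.4].
2. The group $\operatorname{Aut}(X_0)$, with $X_0$ regarded as discrete, is shown to have ample generics [S, Lemma 5.1].
3. Three theorems of Kechris and Rosendal on groups with ample generics [KR, §6] are applied, one for each conclusion. They build on work of Hodges, Hodkinson, Lascar and Shelah [HHLS].
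4. Ampleness, Effros's theorem and the non-meagreness of subgroups of small index are used to pass from stabilizers to neighbourhoods of the identity.

The simplest later treatment I know is that of Rosendal and Suarez [RS]. They streamline the framework of Sabok and Malicki and give a convenient criterion for automatic continuity. Their argument still passes through ample generics and quotes the theory of such groups.

### What is new

For binary sequences $x,y$ of the same finite or infinite length, let $\Delta(x,y)$ be the first index at which they differ. Indices start at $0$, and $\Delta(x,x)=\infty$.

**Commutator Lemma.** *Let $X$ be a complete homogeneous metric structure with locally finite automorphisms and the extension property. Suppose that each of the sets $S_0,S_1,\ldots\subseteq G$ meets every stabilizer $G_{\bar a}$. Then there are $f_n\in S_n$ $(n\in\mathbb N)$ and $g_x,h_x\in G$ $(x\in2^{\mathbb N})$ such that, with $f_\infty=1$,*
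$$g_xh_yg_x^{-1}h_y^{-1}=f_{\Delta(x,y)}\qquad\text{for all }x,y\in2^{\mathbb N}.$$

This lemma is proved directly in $X$, without any use of Baire category. With a one-line identity, it replaces layers 1–3. Layer 4 needs only the Baire category theorem. The outcome is one statement, of which the three parts of Theorem A are instances.

**Theorem B.** *Let $X$ and $G$ be as in Theorem A, and let $W_0\subseteq W_1\subseteq\cdots$ be subsets of $G$. Suppose that $G$ is coloured with fewer than $2^{\aleph_0}$ colours, and that each colour class $P$ satisfies $PP^{-1}\subseteq W_n$ for some $n$. Then some $W_n^{11}$ is a neighbourhood of $1$.*

As a by-product, the Steinhaus exponent $36$ obtained in [M] drops to $22$.

Several ingredients are old, and all of them are proved here. The amalgamation step in Lemma 1 is the one normally used to construct generic automorphisms [HHLS, KR, S]. Playing a binary tree of automorphisms against a small index goes back to [HHLS]. Lemma 2 combines Malicki's use of ampleness with Mycielski's Cantor scheme [My].

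## 2. Proof of the Commutator Lemma

Let $I$ be a finite set. Families $u=(u_i)\in G^I$ are multiplied coordinatewise. We say that $u$ *preserves* $A$ if $u_iA=A$ for all $i$, and that $u$ and $v$ *agree on* $A$ if $u_i|_A=v_i|_A$ for all $i$.

Given a f.g. substructure $F$, the maps $u_i|_F$ are partial automorphisms of the substructure generated by $F\cup\bigcup_i u_iF$. Locally finite automorphisms and homogeneity therefore give:

> **(L)** For every $u\in G^I$ and f.g. $F$, some family in $G^I$ agrees with $u$ on $F$ and preserves a f.g. substructure containing $F$.

An isomorphism $p:A\to A'$ between f.g. substructures *intertwines $u$ with $v$* if $u$ preserves $A$ and $pu_i=v_ip$ on $A$ for all $i$. In that case $v$ preserves $A'$, and $p^{-1}$ intertwines $v$ with $u$. The condition depends only on the restrictions of $u$ to $A$ and of $v$ to $A'$.

**Lemma 1.** *Let $u,f\in G^I$, let $p:A\to A'$ intertwine $u$ with $fu$, and let $F\supseteq A\cup A'$ be a f.g. substructure. Then there are $u'\in G^I$ agreeing with $u$ on $F$ and an extension $p'$ of $p$ intertwining $u'$ with $fu'$, such that the domain and the range of $p'$ both contain $F$.*

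*Proof.* We first arrange that the domain contains $F$. By (L), after changing $u$ outside $F$, we may assume that $u$ preserves a f.g. $B\supseteq F$. By (L) again, some $v\in G^I$ agrees with $fu$ on $B$ and preserves a f.g. $C\supseteq B$.

By homogeneity, $p$ extends to an isomorphism $q:B\to B'$. By the extension property, we may choose it so that $C$ and $B'$ are independent over $A'$. The automorphisms $v_i|_C$ of $C$ and $qu_iq^{-1}$ of $B'$ both restrict to the automorphism $pu_ip^{-1}$ of $A'$. By independence and homogeneity, they have a common extension $w_i\in G$.

Put $u'=f^{-1}w$. On $B$ we have $u'_i=f_i^{-1}v_i=u_i$, and hence
$$qu'_i=qu_i=w_iq=f_iu'_iq .$$
So $q$ intertwines $u'$ with $fu'$, and its domain contains $F$.

The range is handled by symmetry. The map $q^{-1}$ intertwines $w$ with $f^{-1}w$. Apply the step just proved to $q^{-1}$, $w$, $f^{-1}$ and the substructure generated by $B\cup B'$. It gives $w'$ agreeing with $w$ on $B$, and an extension $r$ of $q^{-1}$ that intertwines $w'$ with $f^{-1}w'$ and whose domain contains $B$. The family $f^{-1}w'$ and the map $r^{-1}$ are as required. ∎

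*Proof of the Commutator Lemma.* Fix a dense sequence $e_0,e_1,\ldots$ in $X$, and write $2^n$ for the set of binary words of length $n$. At stage $n$ we shall have $f_0,\ldots,f_{n-1}$, elements $u_t\in G$ for $t\in2^n$, and partial isomorphisms $p_s$ for $s\in 2^n$, such that
$$p_s\ \text{ intertwines }\ (u_t)_{t\in2^n}\ \text{ with }\ (f_{\Delta(s,t)}u_t)_{t\in2^n}\qquad\text{for every }s\in2^n. \tag{$*$}$$
At stage $0$, take $u_\varnothing=1$ and let $p_\varnothing$ be the identity on any f.g. substructure. Given stage $n$, let $F_n$ be the substructure generated by $e_n$ and the domains and ranges of all $p_s$, $s\in2^n$. We reach stage $n+1$ in two steps.

*Split.* Since $F_n$ is f.g., we can choose $f_n\in S_n$ fixing it pointwise. Put $p_{s0}=p_{s1}=p_s$ and $u_{t0}=u_{t1}=u_t$. We have $\Delta(si,tj)=\Delta(s,t)$ unless $s=t$ and $i\ne j$. So the only new equations required by $(*)$ are
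$$p_su_s=f_nu_sp_s\quad\text{on }\operatorname{dom}p_s .$$
They hold because $p_su_s=u_sp_s$ by stage $n$, and $f_n$ fixes the range of $p_s$ pointwise.

*Extend.* For each $s\in2^{n+1}$ in turn, apply Lemma 1 to $p_s$, the current family $(u_t)_{t\in2^{n+1}}$ and the family $(f_{\Delta(s,t)})_{t\in 2^{n+1}}$. Take $F$ to be generated by $F_n$ and the current domains and ranges of all the partial isomorphisms of level $n+1$. Replace $p_s$ and $(u_t)$ by the output of the lemma. Since $(u_t)$ does not change on $F$, all the conditions $(*)$ survive each replacement.

When this is finished, for all $s\in2^n$ and $i\in\{0,1\}$:

* $p_{si}$ extends $p_s$, and its domain and range contain $F_n$;
* $u_{si}$ agrees with $u_s$ on $F_n$.

*The limit.* The $F_n$ increase, and their union $D$ is dense. For $x\in2^{\mathbb N}$, both the domains and the ranges of the maps $p_{x|n}$ increase to $D$. Hence
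$$g_x=\bigcup_n p_{x|n}\qquad\text{and}\qquad h_x=\bigcup_n u_{x|n}\big|_{F_n}$$
are isometries of $D$ onto $D$. For $h_x$, this is because it maps each $\operatorname{dom}p_{x|n}$ onto itself. By completeness, both extend to isometries of $X$ onto $X$. On each $F_n$, each of them agrees with some element of $G$ (for $g_x$, by homogeneity). Since $G$ is closed in the isometry group, $g_x,h_x\in G$.

Finally, let $x,y\in2^{\mathbb N}$. For large $n$ we have $\Delta(x|n,y|n)=\Delta(x,y)$, so $(*)$ gives $g_xh_y=f_{\Delta(x,y)}h_yg_x$ on $\operatorname{dom}p_{x|n}$. This equation therefore holds on $D$, and so on $X$. ∎

## 3. Ample tuples

Ampleness enters only through the following lemma.

**Lemma 2.** *Let $X$ be a complete homogeneous metric structure and let $\bar a$ be ample. There are $r_x\in G$ $(x\in2^{\mathbb N})$ such that, whenever $x\neq y$ and $w=r_xr_y^{-1}$, the set*
$$G_{\bar a}\,(wG_{\bar a}w^{-1})\,G_{\bar a}$$
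*is a neighbourhood of $1$.*

*Proof.* It suffices to make $w\bar a$ good for $\bar a$. Indeed, suppose that it is good, with constant $\delta$, and let $g\in G$ move every entry of $\bar a$ by less than $\delta$. Then $g\bar a$ has the same quantifier-free type over $\bar a$ as $k\bar a$, for some $k\in G_{w\bar a}=wG_{\bar a}w^{-1}$. By homogeneity, $g\bar a=lk\bar a$ for some $l\in G_{\bar a}$. Thus $g\in lkG_{\bar a}$, as required.

Choose dense open sets $O_0\supseteq O_1\supseteq\cdots$ in $G\bar a$ whose intersection consists of good tuples. Each set $U_n=\{g\in G:g\bar a\in O_n\}$ is open. To see that it is dense, let $V\subseteq G$ be nonempty and open. Countably many translates of $V\bar a$ cover the Polish space $G\bar a$. By Baire's theorem, $V\bar a$ is somewhere dense, so it meets $O_n$.

Consequently, for any nonempty open $V,V'\subseteq G$, the open set $V(V')^{-1}$ meets $U_n$. By continuity, $V$ and $V'$ can be shrunk to nonempty open sets with $V(V')^{-1}\subseteq U_n$. Fix a complete compatible metric on $G$. Working level by level and shrinking one ordered pair at a time, we obtain nonempty open sets $V_s$, indexed by finite binary words, such that
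$$\overline{V_{si}}\subseteq V_s,\qquad \operatorname{diam}V_s\le2^{-|s|},\qquad V_sV_t^{-1}\subseteq U_n\ \text{ for distinct }s,t\in2^n .$$
Let $r_x$ be the point of $\bigcap_nV_{x|n}$. If $x\ne y$, then $r_xr_y^{-1}$ lies in $U_n$ for all large $n$, hence for all $n$. So $r_xr_y^{-1}\bar a$ is good for $\bar a$. ∎

## 4. Proofs of the theorems

*Proof of Theorem B.* We first show that some $W_n^3$ contains the stabilizer of a tuple. Otherwise, apply the Commutator Lemma to the sets $S_n=G\setminus W_n^3$, and put
$$k_x=g_xh_x=h_xg_x .$$
There are fewer than $2^{\aleph_0}$ triples of colours. So the triple of colours of $(g_x,h_x,k_x)$ is constant on an infinite set $Z\subseteq2^{\mathbb N}$. Choose $m$ such that $PP^{-1}\subseteq W_m$ for each of these three colour classes $P$. Since $Z$ is infinite, it contains distinct $x,y$ with $n=\Delta(x,y)\ge m$. Then
$$f_n=g_xh_yg_x^{-1}h_y^{-1}=(g_xg_y^{-1})\,(k_yk_x^{-1})\,(h_xh_y^{-1})\in W_m^3\subseteq W_n^3,$$
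which contradicts $f_n\in S_n$.

Thus $G_{\bar a}\subseteq W_n^3$ for some $\bar a$ and $n$. We may take $\bar a$ relevant, hence ample. Take $(r_x)$ from Lemma 2, choose $x\ne y$ such that $r_x$ and $r_y$ have the same colour, and put $w=r_xr_y^{-1}$. After increasing $n$, both $w$ and $w^{-1}$ lie in $W_n$. Then $W_n^{11}$ contains $G_{\bar a}wG_{\bar a}w^{-1}G_{\bar a}$, which is a neighbourhood of $1$. ∎

*Proof of Theorem A.* We apply Theorem B to three colourings.

(1) Let $H\le G$ have index less than $2^{\aleph_0}$. Colour $g$ by the coset $Hg$, and take $W_n=H$ for all $n$. Then $H=H^{11}$ is a neighbourhood of $1$, so $H$ is open.

(2) Let $\Phi:G\to K$ be a homomorphism, let $(z_j)$ be a dense sequence in $K$, and let $U$ be a neighbourhood of $1$ in $K$. Choose a symmetric open neighbourhood $V$ of $1$ with $V^{22}\subseteq U$. The sets $Vz_j$ cover $K$. Colour $g$ by the least $j$ with $\Phi(g)\in Vz_j$, and take $W_n=\Phi^{-1}(V^2)$ for all $n$. Then $\Phi^{-1}(U)\supseteq W_n^{11}$ is a neighbourhood of $1$. So $\Phi$ is continuous.

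(3) Let $H_0\le H_1\le\cdots$ be subgroups with union $G$. Colour $g$ by the least $n$ with $g\in H_n$, and take $W_n=H_n$. Then some $H_n=H_n^{11}$ is a neighbourhood of $1$, so it is open. ∎

**Remark 1.** Suppose that $W\subseteq G$ is symmetric and $G=\bigcup_{j\in\mathbb N}\gamma_jW$. Colour $g$ by the least $j$ with $g\in W\gamma_j^{-1}$, and take $W_n=W^2$. Theorem B shows that $W^{22}$ is a neighbourhood of $1$. This is the Steinhaus property with exponent $22$.

**Remark 2.** We never assumed that f.g. substructures are finite or countable. Countability of the language was used only to know that orbits are Polish. So the proof also applies to Hilbert space with all scalar multiplications in the language, where the orbits of tuples are closed.

## References

[BBM] I. Ben Yaacov, A. Berenstein, J. Melleray, *Polish topometric groups*, Trans. Amer. Math. Soc. 365 (2013), 3877–3897.

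[HHLS] W. Hodges, I. Hodkinson, D. Lascar, S. Shelah, *The small index property for ω-stable ω-categorical structures and for the random graph*, J. London Math. Soc. (2) 48 (1993), 204–218.

[KR] A. S. Kechris, C. Rosendal, *Turbulence, amalgamation, and generic automorphisms of homogeneous structures*, Proc. London Math. Soc. (3) 94 (2007), 302–350.

[M] M. Malicki, *Consequences of the existence of ample generics and automorphism groups of homogeneous metric structures*, J. Symb. Log. 81 (2016), 876–886; arXiv:1405.1532. Theorem A is Theorem 4 of the arXiv version.

[My] J. Mycielski, *Independent sets in topological algebras*, Fund. Math. 55 (1964), 139–147.

[RS] C. Rosendal, L. C. Suarez, *Aspects of automatic continuity*, arXiv:2406.12143 (2024).

[S] M. Sabok, *Automatic continuity for isometry groups*, J. Inst. Math. Jussieu 18 (2019), 561–590; arXiv:1312.5141. Numbering follows the arXiv version.

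[T] T. Tsankov, *Automatic continuity for the unitary group*, Proc. Amer. Math. Soc. 141 (2013), 3673–3680.
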